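\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\dd\!\log}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ad}{ad}

\title{Minimal Differential Equations for Cosmological Wavefunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wavefunction coefficients in power-law FRW cosmologies obey canonical differential equations, and the smallest known linear system for a general graph has one function for each acyclic minor. We determine how small such a system can be. First, we construct a strictly smaller canonical system whenever some vertex carries no external leg. We prove that its size is exactly minimal for all non-resonant twists, both for every graph and for the tree-level $\mathrm{tr}\,\phi^3$ wavefunction summed over graphs. The proof rests on the algebraic independence of the connected time integrals. For graphs with independent vertex energies, we also obtain the minimal size of a nonlinear system, the differential Galois group, and the rate at which new transcendental functions appear in the expansion around de Sitter space.
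\end{abstract}

\section{Introduction}

Geometry and combinatorics have become effective tools for computing cosmological observables. For conformally coupled scalars, the contribution of a Feynman graph to the flat-space wavefunction is encoded in the cosmological polytope \cite{ABP}. Its counterpart in a power-law Friedmann--Robertson--Walker (FRW) universe is a twisted integral of the flat-space answer. These integrals satisfy finite systems of first-order differential equations \cite{DP1,flow}, whose graphical description is known as the kinematic flow.

Several such systems have been found. Capuano, Ferro, \L ukowski and Palazio \cite{CFLP} proposed canonical equations with one function for each cut tubing of the graph and with region variables as letters, and conjectured them for all graphs. A smaller system, labelled by acyclic minors, arises from time integrals \cite{He,geom} and from cuts \cite{DP2,GP}, where it is identified as the minimal physical subspace for generic twists and independent vertex energies. It has since been related to faces of the cosmological polytope \cite{GV} and equipped with a coaction \cite{MPR}. In a sum over graphs, some of its functions are shared between channels \cite{flow,geom}. Grimm, Hoefnagels and van Vliet observed that the flow gives Pfaffian chains of exponential length \cite{GHV1}, and used algebraic relations to look for simpler representations \cite{GHV2}.

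These works leave three questions. In an actual theory many vertices have no external legs, so their energies vanish, and minimality need not survive this restriction. The minimal system for a sum over graphs is not known; the existence of a simpler one was raised in \cite{CFLP}. Finally, to our knowledge there is no proof that the known algebraic relations are complete, and hence no lower bound for nonlinear systems.

We address all three questions for non-resonant twists.
\begin{itemize}
\item We construct a canonical system which is strictly smaller than the kinematic flow as soon as one vertex has no legs (Theorem~\ref{thm:system}). No smaller linear system exists, for any graph or for the sum over planar cubic trees (Theorem~\ref{thm:rank}). For this sum the minimal sizes are $1,7,61,587,6021,\dots$, with an algebraic generating function.
\item We prove that the connected time integrals are algebraically independent over the field generated by powers of the letters (Theorem~\ref{thm:indep}).
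\item For independent vertex energies, we find the minimal size of a nonlinear system (Theorem~\ref{thm:td}), which is exponential for every tree. We also find the differential Galois group (Theorem~\ref{thm:galois}) and prove independence to all orders around de Sitter space (Theorem~\ref{thm:dS}).
\end{itemize}
The case of Theorem~\ref{thm:rank} with independent vertex energies agrees with \cite{DP2,GP}, and we do not claim that count as new.

Section~\ref{sec:setup} reviews the integrals and introduces the combinatorics. Section~\ref{sec:eqs} derives the equations and proves the theorems. Section~\ref{sec:examples} evaluates the counts for trees, for graphs with cycles and for the sum over graphs. We close with some open problems.

\section{Cosmological Wavefunctions and Regions}\label{sec:setup}

\subsection{Wavefunctions in FRW Cosmologies}

Let $G$ be a connected graph with vertex set $V$, edge set $E$ and $n=|V|$. Multiple edges and self-loops are allowed. Each edge has an energy $Y_e$, and $X_v$ is the total energy of the external legs at $v$. We write $V_0\subsetneq V$ for the set of \emph{legless} vertices, where $X_v=0$. All other energies are treated as independent variables, and $\KK$ is the field of complex rational functions in them.

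The FRW coefficient is the integral of $\psi_G^{\rm flat}(X+x,Y)$ against $\prod_v x_v^{\alpha_v}\dd x_v$ over $x_v>0$. Insert the time representation of $\psi^{\rm flat}_G$ \cite{ABP}, normalised as in \cite{CFLP}, and drop the constant $\prod_v\Gamma(1+\alpha_v)$. This gives
\begin{equation}\label{eq:psi}
\psi_G=\int_0^\infty\prod_{v}\frac{\dd t_v\,e^{-X_vt_v}}{t_v^{1+\alpha_v}}
\prod_{e=uv}\left(e^{-Y_e|t_u-t_v|}-e^{-Y_e(t_u+t_v)}\right),
\end{equation}
defined by analytic continuation from $\alpha_v<0$. For a graph with cycles, this is the integrand of the loop integration. Except in Section~\ref{sec:dS}, we assume that the twists are \emph{non-resonant}:
\begin{equation}\label{eq:nonres}
\sum_{v\in S}\alpha_v\notin\mathbb Z\qquad\text{for every non-empty } S\subseteq V .
\end{equation}

\subsection{Regions and Families}

We label acyclic minors by tubes on the subdivided graph, as in \cite{GV}. Place a node on each edge of $G$, so that the nodes form the set $V\sqcup E$. A \emph{region} $T$ is a connected set of nodes containing at least one vertex. Its \emph{support} is $V(T)=T\cap V$, and a region $\{v\}$ is called a \emph{bare vertex}. The region variable and the twist of $T$ are
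\begin{equation}\label{eq:R}
R_T=\sum_{v\in T}\Big(X_v+\sum_{e\ni v}Y_e\Big)-2\sum_{e\in T}Y_e\,,\qquad
\alpha_T=\sum_{v\in T}\alpha_v\,,
\end{equation}
with self-loops counted twice in the inner sum. Both are additive under disjoint unions.

For disjoint regions, write $T\to T'$ if some edge in $T$ has an endpoint in $T'$. A \emph{family} $\pi$ is a set of pairwise disjoint regions whose arrows form no directed cycle. The arrows generate a partial order, whose covers we denote by $T\lessdot T'$. A family is called
\begin{itemize}
\item \emph{connected} if its union is a region;
\item \emph{closed} if its union contains the endpoints of each of its edges;
\item a \emph{minor} if its union contains $V$, and a \emph{top} minor if it also has $n$ regions.
\end{itemize}
A region $T$ is closed if $\{T\}$ is. Our minors are the acyclic minors of \cite{GP}. We write $o(\g)$ for the number of edges omitted from the union of a minor $\g$.

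A \emph{splitting} of a region $U$ is a family $\{T,T'\}$ with union $U$, ordered so that $T\to T'$. We need three elementary facts.
\begin{enumerate}
\item[(F1)] Merging the two regions of a cover in $\pi$ gives a family, denoted $\pi/TT'$.
\item[(F2)] Replacing a region of a family by a splitting $(T,T')$ gives a family in which $T\lessdot T'$.
\item[(F3)] Every region with at least two vertices has a splitting.
\end{enumerate}
For (F1), a cycle through the merged region would come from a cycle in $\pi$ or from a longer path between $T$ and $T'$. For (F2), such a cycle or path in the new family would give a cycle in the old one. For (F3), take a spanning tree of $V(U)$ made of edges in $U$, and let $T$ consist of a leaf together with all edges of $U$ incident to it.

Legless vertices make some region variables coincide up to sign. Call $T$ \emph{reversible} if $V(T)\subseteq V_0$ and $T$ contains every edge with both endpoints in $V(T)$. Its \emph{reversal} $\bar T$ has the same vertices and internal edges, and contains exactly those edges leaving $V(T)$ that $T$ does not. Then
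\begin{equation}
R_{\bar T}=-R_T\,.
\end{equation}
We put $[T]=\{T,\bar T\}$ if $T$ is reversible and $[T]=\{T\}$ otherwise. At most one member of $[T]$ is closed, because some edge leaves any non-empty subset of $V_0$.

\begin{lemma}\label{lem:letters}
No $R_T$ vanishes identically, and $R_{T'}$ is proportional to $R_T$ only if $T'\in[T]$.
\end{lemma}

\begin{proof}
In $R_T$, the non-zero $X_v$ with $v\in T$ have coefficient $1$, the edges leaving $V(T)$ have coefficient $\pm1$, and the omitted internal edges have coefficient $2$. Nothing else appears, and at least one coefficient is $\pm1$. Proportionality therefore means $R_{T'}=\pm R_T$.

The same edges then leave both supports, so the supports are equal or complementary. A vertex with legs rules out the second option. The plus sign now gives $T'=T$. The minus sign excludes any $X_v$ and any coefficient $2$, and gives $T'=\bar T$.
\end{proof}

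\subsection{Time Integrals and the Kinematic Flow}

To a family $\pi$ we attach the integral
\begin{equation}\label{eq:I}
I_\pi=\int_0^\infty\prod_{T\in\pi}\frac{\dd t_T\,e^{-R_Tt_T}}{t_T^{1+\alpha_T}}\prod_{T\to T'}\Theta(t_{T'}-t_T)\,.
\end{equation}
It factorises over the connected components of $\pi$, and $I_{\{T\}}=\Gamma(-\alpha_T)R_T^{\alpha_T}$.

To continue it in the twists, decompose it over the linear extensions $T_1,\dots,T_k$ of $\pi$. Put $\beta_i=\alpha_{T_1}+\dots+\alpha_{T_i}$ and $t_{T_i}=t\,w_i\cdots w_{k-1}$. Each extension contributes
\begin{equation}\label{eq:cube}
\Gamma(-\beta_k)\int_{[0,1]^{k-1}}\prod_{i<k}\frac{\dd w_i}{w_i^{1+\beta_i}}
\Big(\sum_{i=1}^k R_{T_i}\,w_i\cdots w_{k-1}\Big)^{\beta_k}.
\end{equation}
The bracket is a convex combination of the sums $R_{T_i}+\dots+R_{T_k}$. If $\pi$ is closed, so is each $\{T_i,\dots,T_k\}$, and these sums are positive at positive energies. Hence $I_\pi$ is holomorphic there, and \eqref{eq:cube} has at most simple poles at integer values of the $\beta_i$. We use families that are not closed only when $V_0=\emptyset$, and then take the $X_v$ large enough that every $R_T$ is positive.

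Using $|t_u-t_v|=t_u+t_v-2\min(t_u,t_v)$ in \eqref{eq:psi}, each edge is either omitted or assigned to the endpoint with smaller $t$. Therefore
\begin{equation}\label{eq:decomp}
\psi_G=\sum_{\g\ \rm top}(-1)^{o(\g)}I_\g\,.
\end{equation}
Now multiply the integrand of \eqref{eq:I} by $t_T$ and integrate its $t_T$-derivative over the ordered cone. This expresses $(R_T\partial_{R_T}-\alpha_T)I_\pi$ as a sum over the facets $t_T=t_{T'}$, which correspond to covers. The result is the known kinematic flow \cite{He,geom,GP,GV},
\begin{equation}\label{eq:flow}
\dd I_\pi=\Big(\sum_{T\in\pi}\alpha_T\,\dlog R_T\Big)I_\pi+\sum_{T\lessdot T'}\dlog\frac{R_T}{R_{T'}}\;I_{\pi/TT'}\,.
\end{equation}
The derivation applies for $R_T>0$ and $\alpha_T<0$, and the identity extends by analytic continuation.

\subsection{From Single Graphs to the Sum over Graphs}\label{sec:sum}

The colour-ordered tree-level coefficient of $\mathrm{tr}\,\phi^3$ theory with $N$ legs is a sum over the trees dual to triangulations of an $N$-gon,
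\begin{equation}
\Psi_N=\sum_G \frac{\psi_G}{\prod_{e\in G}2Y_e}\,.
\end{equation}
Its flat-space version is described by the cosmohedron \cite{cosmo}. All twists are equal. The independent variables generating $\KK$ are the lengths of the sides and diagonals, and $X_v$ is the sum of the sides of the $N$-gon that belong to the triangle $v$. A triangle bounded by three diagonals is legless.

A region of any of these trees determines a subpolygon, which we take as its support. We \emph{mark} those sides of the subpolygon whose dual edges belong to the region. Then $R_T$ is the sum of the unmarked sides minus the sum of the marked ones. Neither $R_T$ nor $|V(T)|$ depends on how the subpolygon is triangulated, so we identify regions with the same support and marks.

A minor is now a dissection of the $N$-gon in which each diagonal is marked from at most one side. Lemma~\ref{lem:letters} still holds, since the variables in $R_T$ determine its support. Facts (F1)--(F3) and equation \eqref{eq:flow} hold because they can be checked inside a single triangulation.

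\section{Differential Equations}\label{sec:eqs}

\subsection{Setup}

Up to the end of Section~\ref{sec:rank}, $\psi$ stands for either $\psi_G$ or $\Psi_N$. We measure its complexity by two numbers:
\begin{itemize}
\item $\rk\psi$, the dimension over $\KK$ of the span of $\psi$ and all its derivatives;
\item $\td\psi$, the transcendence degree over $\KK$ of the field that they generate.
\end{itemize}
Suppose that $f_1,\dots,f_r$ satisfy a closed linear first-order system over $\KK$ and that $\psi$ lies in their $\KK$-span. Then $r\geq\rk\psi$.

Suppose only that $\psi$ and the first derivatives of the $f_i$ are algebraic over $\KK(f_1,\dots,f_r)$. Then so are all derivatives of $\psi$, and $r\geq\td\psi$. We call this a \emph{nonlinear system} of size $r$. A Pfaffian chain in the kinematic variables is a special case.

\subsection{Explicit Form of the Reduced Equations}

The \emph{class} of a minor $\g$ is the set $c=\{[T]:T\in\g\}$, which records its letters up to sign. We will show that only one combination of the integrals in each class is needed.

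Choose signs $\theta_T=\pm1$ with
\begin{equation}\label{eq:theta}
\theta_{\bar T}=(-1)^{|V(T)|-1}\theta_T\,,
\end{equation}
taking $\theta_T=1$ if $T$ has one vertex or is not reversible. To a splitting $(T,T')$ of $U$ we assign its \emph{type} and a one-form,
\begin{equation}
a=\{[T],[T'],[U]\}\,,\qquad \Omega_a=\theta_T\theta_{T'}\theta_U\,\dlog\frac{R_T}{R_{T'}}\,.
\end{equation}
The type determines $[U]$ as the member with the largest support.

\begin{lemma}\label{lem:types}
Each member of $[U]$ has exactly one splitting of type $a$, and $\Omega_a$ depends only on $a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:letters}, $R_T$ and $R_{T'}$ are linearly independent. The signs in $R_U=\pm R_T\pm R_{T'}$ are therefore unique, and so is the splitting.

Let $U$ be reversible. Then $T$ and $T'$ are reversible, and all edges between their supports lie in $T$. Hence $(\bar T',\bar T)$ is a splitting of $\bar U$. Passing to it changes the sign of the $\dlog$. By \eqref{eq:theta}, it multiplies the product of the three $\theta$'s by $(-1)^{2|V(U)|-3}=-1$.
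\end{proof}

Put $\hat I_\pi=I_\pi\prod_{T\in\pi}\theta_T$. Write $\pi/a$ for the result of merging a cover of type $a$, if $\pi$ has one. In the equation for $\hat I_\pi$, the last sum in \eqref{eq:flow} becomes $\sum_a\Omega_a\hat I_{\pi/a}$. We define
\begin{equation}\label{eq:Fc}
F_c=\sum_{\g\text{ of class }c}(-1)^{o(\g)}\,\hat I_\g\,.
\end{equation}
If $c$ contains the two smaller members of $a$, and replacing them by the third gives the class of a minor, we call that class $c/a$.

By Lemma~\ref{lem:types} and (F2), every minor of class $c/a$ equals $\g/a$ for exactly one minor $\g$ of class $c$. Merging does not change $o(\g)$. Summing the equations over a class therefore proves the following.

\begin{theorem}\label{thm:system}
The functions $F_c$ satisfy the closed system
\begin{equation}\label{eq:reduced}
\dd F_c=\Big(\sum_{[T]\in c}\alpha_T\,\dlog R_T\Big)F_c+\sum_a\Omega_a\,F_{c/a}\,,
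\end{equation}
where the last sum runs over the types for which $c/a$ is defined. Each $\psi_G$ is the sum of the $F_c$ over its top classes.
\end{theorem}

If all twists are proportional to $\epsilon$, the functions $\epsilon^{|c|}F_c$ put \eqref{eq:reduced} in canonical form.

For $V_0=\emptyset$ we recover \eqref{eq:flow}. Otherwise the system is strictly smaller. Indeed, take a legless vertex together with its self-loops as one region, and leave all other vertices bare. Reversing this region gives a second minor of the same class.

\subsection{Two Useful Lemmas}

We work on a small ball around a point of positive energies where no $R_T$ vanishes. For each $[T]$, pick a representative and a branch $r_T$ of $R_T^{\alpha_T}$, and set $r_{\bar T}=r_T$. Let $\LL$ be the field generated over $\KK$ by all the $r_T$.

Analytic continuation around the hyperplane $R_T=0$ gives an automorphism $\sigma_{[T]}$ of $\LL$ that fixes $\KK$ and commutes with $\dd$. It multiplies $r_T$ by $e^{2\pi i\alpha_T}\neq1$, and by Lemma~\ref{lem:letters} it fixes the other generators. We will repeatedly use the fact that joint eigenvectors of the $\sigma_{[T]}$ with different characters are linearly independent.

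Dividing by the $r_T$ removes the diagonal term of the flow:
\begin{equation}\label{eq:J}
J_\pi=\frac{\hat I_\pi}{\prod_{T\in\pi}r_T}\,,\qquad
\dd J_\pi=\sum_a\omega_a\,J_{\pi/a}\,,\qquad
\omega_a=\frac{r_U}{r_Tr_{T'}}\,\Omega_a\,.
\end{equation}
For a single region, $J_{\{T\}}$ is a non-zero constant.

\begin{lemma}\label{lem:forms}
The forms $\omega_a$ are linearly independent over $\CC$ modulo $\dd\LL$.
\end{lemma}

\begin{proof}
The form $\omega_a$ is an eigenvector of each $\sigma_{[S]}$, with eigenvalue different from $1$ exactly when $[S]\in a$. Different types thus have different characters. Since $\dd\LL$ is stable under the $\sigma_{[S]}$, it suffices to show that $\omega_a\notin\dd\LL$.

Every element of $\LL$ returns to itself along a commutator of loops avoiding the hyperplanes. Its differential therefore integrates to zero along such a path. Restrict to a generic line on which $R_U$ is constant, with coordinate $z=R_T/R_U$. There $\omega_a$ is a non-zero multiple of $z^{-\alpha_T-1}(1-z)^{-\alpha_{T'}-1}\dd z$. By Pochhammer's formula \cite[\S12.43]{WW}, its integral along the commutator of loops around $0$ and $1$ is a non-zero multiple of
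\[
\sin(\pi\alpha_T)\sin(\pi\alpha_{T'})\,\frac{\Gamma(-\alpha_T)\Gamma(-\alpha_{T'})}{\Gamma(-\alpha_U)}\,.
\]
This is non-zero by \eqref{eq:nonres}.
\end{proof}

The next lemma reduces questions about functions to linear algebra over $\CC$. Its proof adapts the independence argument for iterated integrals in \cite{DDMS}.

\begin{lemma}\label{lem:descent}
Let $\FF$ be $\KK$ or $\LL$. Let $\eta_a$ be finitely many one-forms over $\FF$, linearly independent over $\CC$ modulo $\dd\FF$. Let $A$ be a complex vector space graded by non-negative integers, with operators $\partial_a$ of degree $-1$. If an $\FF$-subspace $\mathcal N\subseteq\FF\otimes A$ is stable under all components of $\nabla=\dd+\sum_a\eta_a\partial_a$, then $\mathcal N=\FF\otimes A'$ for a subspace $A'\subseteq A$ stable under the $\partial_a$.
\end{lemma}

\begin{proof}
Any finite subset of $A$ lies in a finite-dimensional stable graded subspace, so we may assume $\dim A<\infty$. Let $A'$ be the largest stable subspace of $A$ contained in $\mathcal N$. The quotient $A/A'$ has a basis $e_1,e_2,\dots$ in which each $\partial_ae_i$ involves only earlier vectors.

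Suppose that the image of $\mathcal N$ in $\FF\otimes(A/A')$ is non-zero. Choose in it an element $P=e_j+\sum_{i<j}P_ie_i$ with $j$ minimal. The components of $\nabla P$ lie in this image and involve only $e_1,\dots,e_{j-1}$, so they vanish:
\[
\dd P_i+\sum_a(\partial_aP)_i\,\eta_a=0\,.
\]
The coefficient $(\partial_aP)_i$ depends only on the $P_l$ with $l>i$. If these are constant, the hypothesis on the $\eta_a$ gives $(\partial_aP)_i=0$ and $\dd P_i=0$. By descending induction, $P$ is constant and is killed by every $\partial_a$. Adding a lift of $P$ to $A'$ contradicts the maximality of $A'$.
\end{proof}

\subsection{Algebraic Independence}

\begin{theorem}\label{thm:indep}
The functions $J_\pi$, for closed connected families with at least two regions, are algebraically independent over $\LL$. For a single graph with $V_0=\emptyset$, the same holds without the requirement that the families be closed.
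\end{theorem}

\begin{proof}
Let $A$ be the polynomial ring with one variable $z_\pi$ of degree $|\pi|-1$ for each of these families. For a single region, let $z_{\{U\}}$ be the non-zero constant $J_{\{U\}}$. Define derivations by $\partial_az_\pi=z_{\pi/a}$, read as zero if $\pi$ has no cover of type $a$.

By \eqref{eq:J}, the relations among the $J_\pi$ form a $\nabla$-stable subspace of $\LL\otimes A$. By Lemmas~\ref{lem:forms} and~\ref{lem:descent}, it equals $\LL\otimes A'$ with $A'$ stable. If $A'\neq0$, a non-zero element $p\in A'$ of least degree is killed by every $\partial_a$. Being a relation, $p$ is not a constant.

Among the variables occurring in $p$, choose $z_\pi$ with $k=|\pi|$ maximal. In a connected family with several regions, every region takes part in a cover. We can therefore number the regions $T_1,\dots,T_k$ of $\pi$ so that
\begin{equation}\label{eq:chain}
U_1=T_1\,,\qquad U_i=U_{i-1}\cup T_i\quad(2\leq i\leq k)
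\end{equation}
are obtained by successively merging covers. Let $a_i$ be the type of the merger producing $U_i$, and consider the derivation
\[
\lambda=[\partial_{a_k},[\dots,[\partial_{a_3},\partial_{a_2}]\dots]]\,,
\]
with $\lambda=\partial_{a_2}$ if $k=2$.

Suppose that a word in the expansion of $\lambda$ is non-zero on $z_\rho$, where $|\rho|\leq k$. It performs $k-1$ mergers, so $|\rho|=k$. The operator $\partial_{a_i}$ creates a region with the support of $U_i$ out of two smaller ones, while $\partial_{a_{i+1}}$ needs such a region to be present. Supports only grow, so the word is $\partial_{a_k}\cdots\partial_{a_2}$, which has coefficient $1$ in $\lambda$.

The union of $\rho$ then belongs to $[U_k]$. It equals $U_k$, either because both are closed or because there are no reversible regions. By Lemma~\ref{lem:types} the mergers can be undone in only one way, so $\rho=\pi$. Consequently
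\[
0=\lambda p=J_{\{U_k\}}\,\frac{\partial p}{\partial z_\pi}\neq0\,,
\]
a contradiction.
\end{proof}

Every $I_\g$ is a non-zero constant times $\prod_{T\in\g}r_T$ times the product of the $J_\pi$ over the components of $\g$ with at least two regions. Theorem~\ref{thm:indep} says that this factorisation accounts for all algebraic relations among the $I_\g$ over $\LL$.

It also shows that \emph{the $I_\g$ are linearly independent over $\KK$}. Two distinct minors with the same monomial in the $J_\pi$ differ in their one-region components. These are closed, so the two minors have different classes. Their prefactors $\prod r_T$ then have different characters.

\subsection{Minimality of the Reduced Equations}\label{sec:rank}

\begin{theorem}\label{thm:rank}
For every $\psi_G$, with any set $V_0\subsetneq V$ of legless vertices, and for every $\Psi_N$, the rank equals the number of classes. Thus \eqref{eq:reduced} is a linear system of the smallest possible size.
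\end{theorem}

\begin{proof}
The $F_c$ are sums over disjoint sets of minors, so they are linearly independent over $\KK$. Let $W$ be their span, and let $M\subseteq W$ be the span of $\psi$ and its derivatives.

In $\LL\otimes_\KK W$, put $e_c=\big(\prod_{[T]\in c}r_T^{-1}\big)\otimes F_c$. Let $A$ be the complex span of the $e_c$, graded by $|c|$. Equation \eqref{eq:reduced} reads $\nabla e_c=\sum_a\omega_ae_{c/a}$. By Lemmas~\ref{lem:forms} and~\ref{lem:descent},
\[
\LL\otimes_\KK M=\LL\otimes_\CC A'\,,
\]
where $A'\subseteq A$ is stable under the maps $e_c\mapsto e_{c/a}$.

The operators $\sigma_{[T]}\otimes1$ preserve both $A$ and $\LL\otimes_\KK M$, and hence their intersection $A'$. They act on the $e_c$ with pairwise different characters, so $A'$ is spanned by a subset of the $e_c$. This subset contains all top classes, because $\psi$ has a non-zero coefficient along each of them. By (F2) and (F3), every minor is obtained from a top minor by merging covers. Hence $A'=A$ and $M=W$.
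\end{proof}

\subsection{Nonlinear Systems and the Galois Group}

In the rest of Section~\ref{sec:eqs} we consider a single graph with $V_0=\emptyset$. Call a minor \emph{primitive} if at most one of its connected components is not a bare vertex. Let $p(G)$ be the number of primitive minors. Let $q(G)$ be the number of closed connected families with at least two regions.

\begin{theorem}\label{thm:td}
For all non-resonant twists, $q(G)\leq\td\psi_G\leq p(G)$. The smallest nonlinear system has size $p(G)$ if no $\alpha_T$ is rational, and size $q(G)$ if all $\alpha_v$ are rational.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rank}, $\psi_G$ and its derivatives generate the field $\KK(I_\g)$, where $\g$ runs over all minors. The primitive integrals are
\[
f_0=\prod_{v}I_{\{v\}}\,,\qquad f_\pi=I_\pi\prod_{v\notin\bigcup\pi}I_{\{v\}}\,,
\]
where $\pi$ is closed, connected and not a bare vertex, and $I_{\{v\}}$ is the integral of a bare vertex. They are closed under \eqref{eq:flow}. Moreover $I_\g=f_0\prod_\pi(f_\pi/f_0)$, with the product over the components of $\g$ that are not bare vertices. They therefore form a nonlinear system of size $p(G)$.

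Adjoining $\LL$ to $\KK(I_\g)$ gives the field $\LL(J_\pi)$. It has transcendence degree $q(G)$ over $\LL$ by Theorem~\ref{thm:indep}, which proves the lower bound. For rational twists $\LL$ is algebraic over $\KK$, and the $J_\pi$ themselves form a nonlinear system of size $q(G)$.

If no $\alpha_T$ is rational, distinct monomials in the $r_T$ have distinct characters, so the $r_T$ are algebraically independent. By Theorem~\ref{thm:indep}, all closed connected $I_\pi$ are then algebraically independent over $\KK$. The primitive integrals are multiplicatively independent monomials in them, so $\td\psi_G=p(G)$.
\end{proof}

This counts functions of the given kinematic variables. It differs from the count in \cite{GHV2}, which identifies functions with permuted or shifted arguments.

We turn to the general solution. Say that $\pi$ \emph{refines} $\rho$ if the two families have the same union and each $T\in\rho$ is the union of a subfamily $\pi|_T$ of $\pi$. In that case put
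\begin{equation}\label{eq:Phi}
\Phi_{\pi\rho}=\prod_{T\in\rho}I_{\pi|_T}\,,
\end{equation}
and otherwise put $\Phi_{\pi\rho}=0$.

Since $\rho$ is acyclic, a directed path in $\pi$ cannot leave $\pi|_T$ and return to it. The covers of the families $\pi|_T$ are thus exactly the covers of $\pi$ whose merger still refines $\rho$. By the Leibniz rule, each column of $\Phi$ solves \eqref{eq:flow}. The matrix is triangular with non-zero diagonal, so it is a fundamental solution on the families with any given union.

Let $\mathbb E$ be the field generated over $\KK$ by all connected $I_\pi$. Completing $\pi$ and $\{\bigcup\pi\}$ to minors by bare vertices gives the entry $I_\pi\prod I_{\{v\}}$ of $\Phi$. Hence $\mathbb E$ is the Picard--Vessiot field \cite{PS} of the minimal system for $\psi_G$, with the $n$ elementary functions $I_{\{v\}}$ adjoined.

Let $\mu_T$ be the group of $d$-th roots of unity if $\alpha_T$ is rational with reduced denominator $d$, and let $\mu_T=\CC^\times$ otherwise.

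\begin{theorem}\label{thm:galois}
The automorphisms of $\mathbb E$ that fix $\KK$ and commute with $\dd$ are exactly the maps
\begin{equation}\label{eq:galois}
I_\pi\longmapsto\sum_{\rho:\ \pi\text{ refines }\rho}g_\rho\prod_{T\in\rho}I_{\pi|_T}\,.
\end{equation}
There is one constant $g_\rho$ for each connected family. The only constraint is $g_{\{T\}}\in\mu_T$.
\end{theorem}

\begin{proof}
An automorphism sends the solution $(I_\pi)$, for the families with union $U$, to another solution. This is a constant combination of the columns of $\Phi$, which gives \eqref{eq:galois}. For one region it reads $r_T\mapsto g_{\{T\}}r_T$. Since $r_T^d\in\KK$ when $d\alpha_T$ is an integer, $g_{\{T\}}\in\mu_T$.

Conversely, take any such constants. Consider the monomials in the $r_T^{\pm1}$, with the exponent reduced modulo $d$ whenever $\alpha_T$ has denominator $d$. They have distinct characters, so they form a basis of $\KK[r_T^{\pm1}]$. Hence $r_T\mapsto g_{\{T\}}r_T$ defines an automorphism of $\LL$.

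By Theorem~\ref{thm:indep}, formula \eqref{eq:galois} extends it to the polynomial ring $\LL[I_\pi:|\pi|\geq2]$. The extension is triangular in $|\pi|$, hence invertible, and it passes to $\mathbb E$. It commutes with $\dd$ because the images of the generators satisfy \eqref{eq:flow}.
\end{proof}

The sum in \eqref{eq:galois} has the form of the graphical coaction of \cite{MPR}. The new information is that the constants $g_\rho$ with $|\rho|\geq2$ are all free.

\subsection{Expansion around de Sitter Space}\label{sec:dS}

Canonical equations are usually solved as series at the resonant point $\epsilon=0$. Set all $\alpha_v=\epsilon$. By \eqref{eq:cube},
\[
I_\pi=\sum_{j\geq-|\pi|}\epsilon^jI_\pi^{(j)}\,.
\]
For one region, $I^{(-1)}_{\{T\}}=-1/|V(T)|$, and $I^{(0)}_{\{T\}}$ equals $-\log R_T$ plus a constant. Its higher coefficients are polynomials in $\log R_T$.

\begin{theorem}\label{thm:dS}
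The $\log R_T$ for closed $T$, together with the $I_\pi^{(j)}$ for $j\geq0$ and closed connected $\pi$ with $|\pi|\geq2$, are algebraically independent over $\KK$. The coefficients of $\psi_G$ through order $\epsilon^m$, with all their derivatives, generate a field of transcendence degree $q(G)\,m+O(1)$ over $\KK$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Let $A$ be the polynomial ring in variables $z_\pi^{(j)}$ of degree $j+|\pi|\geq0$, for all closed connected $\pi$. Put $z_\pi=\sum_j\epsilon^jz_\pi^{(j)}$. The coefficient of $\dlog R_T$ in \eqref{eq:flow} defines a derivation $D_T$ of degree $-1$. It kills $z_\pi$ unless $T\in\pi$, and in that case
\[
D_Tz_\pi=\epsilon\,|V(T)|\,z_\pi+\sum_{T':\,T\lessdot T'}z_{\pi/TT'}-\sum_{T':\,T'\lessdot T}z_{\pi/T'T}\,.
\]
The forms $\dlog R_T$ are independent modulo $\dd\KK$, as one sees by taking residues. By Lemma~\ref{lem:descent}, the relations among all the coefficients form a space $\KK\otimes A'$, with $A'$ stable under the $D_T$.

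Suppose that the first claim fails. Then $A'$ contains a non-zero polynomial $p$ in the $z^{(0)}_{\{T\}}$ and the $z_\pi^{(j)}$ with $|\pi|\geq2$ and $j\geq0$. Take one of least ordinary degree. Choose a variable $z_\pi^{(j)}$ in $p$ with $k=|\pi|$ maximal, and then with $j$ maximal. With $U_i$ as in \eqref{eq:chain}, let
\[
\lambda=(\ad D_{U_k})^{j}\,(\ad D_{U_k})\cdots(\ad D_{U_2})\,D_{U_1}\,,
\]
so that $\lambda=D_{U_1}$ when $k=1$.

A word in $\lambda$ can be non-zero on $z_\rho$ only if every $U_i$ is a union of regions of $\rho$. For $|\rho|\leq k$ this forces $\rho=\pi$. Since $D_{U_i}z_\pi=0$ for $i\geq2$,
\[
\lambda z_\pi=D_{U_k}^{\,j+1}D_{U_{k-1}}\cdots D_{U_1}z_\pi=\pm\big(\epsilon\,|V(U_k)|\big)^{j+1}z_{\{U_k\}}\,.
\]
Thus $\lambda$ kills $z_\pi^{(i)}$ for $i<j$, and $\lambda p\in A'$ is a non-zero multiple of $z^{(-1)}_{\{U_k\}}\,\partial p/\partial z_\pi^{(j)}$. The first factor evaluates to a non-zero constant. So $\partial p/\partial z_\pi^{(j)}$ is a non-zero relation of lower degree, a contradiction.

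For the second claim, note that the field in question is contained in the one generated by the logarithms and the $I_\pi^{(j)}$ with $|\pi|\geq2$ and $-n\leq j\leq m+n$. This gives the upper bound.

For the lower bound, every derivative of $\psi_G$ is a combination of the $I_\g$ with coefficients in $\KK[\epsilon]$. Theorem~\ref{thm:rank}, applied at one irrational $\epsilon$, shows that some square matrix of these coefficients, with a column for each minor, has non-zero determinant. Invert it over the Laurent series in $\epsilon$. The field then contains the coefficients of all $I_\g$ through order $m-m_0$, with $m_0$ independent of $m$.

Adjoin the $n$ logarithms $\log R_{\{v\}}$ and divide each primitive integral by its bare factors. This produces all closed connected $I_\pi^{(j)}$ with $j\leq m-m_0$. By the first claim, the transcendence degree is at least $q(G)(m-m_0)-n$.
\end{proof}

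\section{Examples}\label{sec:examples}

\subsection{Tree Graphs}

In a minor of a tree, each edge independently has one of four states. It is omitted, internal to a region, or an arrow in one of two directions. There are therefore $4^{n-1}$ minors.

\medskip
\noindent$\bullet$ \textbf{Star graph with a legless centre.}
This graph contributes to the six-point function of $\phi^3$ theory. Label the centre by $0$ and the leaves by $1,2,3$, and put $Z_i=X_i+Y_i$.

For $S\subseteq\{1,2,3\}$, let $\g_S$ be the minor with bare leaves whose central region contains the edges in $S$. Its central letter is $\sum_{i\notin S}Y_i-\sum_{i\in S}Y_i$, so complementary sets give the same class. For example, put $R=Y_2+Y_3-Y_1$ and $F=I_{\g_{\{1\}}}-I_{\g_{\{2,3\}}}$. Then \eqref{eq:reduced} reads
\begin{equation}
\dd F=\Big(\alpha_0\,\dlog R+\sum_{i=1}^3\alpha_i\,\dlog Z_i\Big)F+\sum_{i=1}^3\dlog\frac{R}{Z_i}\,F_i\,.
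\end{equation}
Here $F_1$ is the integral obtained by merging the centre with leaf $1$ in $\g_{\{1\}}$. For $i=2,3$, $F_i$ is minus the integral obtained by merging it with leaf $i$ in $\g_{\{2,3\}}$. The eight minors $\g_S$ form four classes, and all other classes have one member. The rank is $60$ rather than $64$.

\medskip
\noindent$\bullet$ \textbf{Trees with non-adjacent legless vertices.}
Let $d_v$ be the degree of $v$. A region can be reversed within a minor exactly when its support is a single legless vertex and it has no incoming arrow. For a given $v\in V_0$ this happens in a fraction $2^{-d_v}$ of the minors, and it doubles the size of the class. These events involve disjoint sets of edges, so they are independent. Weighting each minor by the inverse size of its class gives
\begin{equation}
\rk\psi_G=4^{n-1}\prod_{v\in V_0}\left(1-2^{-d_v-1}\right).
\end{equation}
When the legless vertices are cubic, the kinematic flow is reduced by the exponential factor $(15/16)^{|V_0|}$.

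\medskip
\noindent$\bullet$ \textbf{Trees with legs at every vertex.}
A closed connected family is a subtree $H$ with one of three states on each edge. Hence
\begin{equation}
p(G)=1-n+\sum_H3^{|E(H)|}\,,\qquad q(G)=\sum_H\big(3^{|E(H)|}-1\big)\,.
\end{equation}
By Theorem~\ref{thm:td}, every Pfaffian chain for a tree has length at least $3^{n-1}-1$. For a path, $p=(3^{n+1}-6n+1)/4$. For a star, $p=4^{n-1}$, so at generic twists algebraic relations give no saving at all. The table compares the numbers of functions for generic twists.
\begin{center}
\begin{tabular}{l|ccc}
graph & cut tubings \cite{CFLP} & minimal linear & minimal nonlinear\\\hline
path, $n=3$ & 18 & 16 & 16\\
path, $n=4$ & 86 & 64 & 55\\
path, $n=5$ & 426 & 256 & 175\\
star, $n=4$ & 94 & 64 & 64
\end{tabular}
\end{center}

\subsection{Graphs with Cycles}

The cycle with $n$ vertices, all carrying legs, has $4^n-2(2^n-1)$ minors \cite{loops}. Its closed connected families are of two kinds. Those whose union is a path number $n\sum_{l=1}^n3^{l-1}$. Those containing every edge number $3^n-2(2^n-1)$, where the subtraction removes the directed cycles. Therefore
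\begin{equation}
p(G)=\frac n2\,(3^n-1)+3^n-2^{n+1}-n+3\,.
\end{equation}
At generic twists, the box needs $226$ functions in a linear system and $208$ in a nonlinear one.

Next let $G$ be any graph with a single legless vertex $v$, of degree $d$ and without self-loops. The minors that can be reversed at $v$ correspond to a subset of the edges at $v$ together with a minor of $G-v$. If $\nu$ counts minors, then
\begin{equation}
\rk\psi_G=\nu(G)-2^{d-1}\nu(G-v)\,.
\end{equation}
For a triangle with a pendant edge attached at a legless vertex, this gives $200-16=184$.

\subsection{The Sum over Graphs}

A class for $\Psi_N$ is a dissection of the $N$-gon with a pattern of marks on each cell. The pattern is taken up to reversal when all sides of the cell are diagonals. The only condition is that representatives can be chosen with no diagonal marked from both sides.

Consider the part of the polygon cut off by one diagonal, and let $x$ count the sides of the $N$-gon that it contains. Let $P(x)$ count its allowed configurations that can be represented with the cutting diagonal unmarked. Let $Q(x)$ count the other allowed configurations.

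An unmarked side of a cell accepts any configuration behind it, while a marked side accepts only those counted by $P$. Summing over the mark gives the weight $2P+Q$ for each diagonal. The cell next to the cutting diagonal has at least two further sides. With $\varphi(z)=z^2/(1-z)$, this gives
\[
P=\varphi(x+2P+Q)\,.
\]
The same expression counts the configurations that can be represented with the cutting diagonal marked. A configuration admits both representations exactly when this cell is reversible and every part behind it is counted by $P$. These contribute $\varphi(2P)$, so $Q=P-\varphi(2P)$.

Finally, root the $N$-gon at one of its sides, which acts as an unmarked cutting diagonal. Theorem~\ref{thm:rank} gives
\begin{equation}\label{eq:gf}
\sum_{N\geq3}(\rk\Psi_N)\,x^{N-1}=P(x)\,,\qquad P=\varphi\big(x+3P-\varphi(2P)\big)\,.
\end{equation}
Dropping the term $\varphi(2P)$ counts the minors instead, that is, the kinematic flow with functions shared between channels.
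\begin{center}
\begin{tabular}{l|ccccc}
$N$ & 3 & 4 & 5 & 6 & 7\\\hline
kinematic flow, graph by graph & 1 & 8 & 80 & 896 & 10752\\
kinematic flow, shared functions & 1 & 7 & 61 & 595 & 6217\\
minimal system \eqref{eq:reduced} & 1 & 7 & 61 & 587 & 6021
\end{tabular}
\end{center}
The differences can be checked directly. The hexagon has two internal triangles, and each removes $4$ functions. The heptagon has seven, and each removes $4\cdot7$, where $7$ counts the minors of the adjacent quadrilateral. At five points, the $61$ functions include the $31$ connected ones found in \cite{geom}.

\section{Conclusions and Outlook}

We have determined the smallest linear system for the FRW wavefunction coefficient of any graph at non-resonant twists, including graphs with legless vertices. It is the canonical system \eqref{eq:reduced}, with one function for each class of minors having the same letters up to sign. The same equations are minimal for the tree-level $\mathrm{tr}\,\phi^3$ wavefunction, and their number is given by \eqref{eq:gf}. The algebraic independence behind these results also fixes the nonlinear complexity and the Galois group when the vertex energies are independent.

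Some cases remain open. Condition \eqref{eq:nonres} cannot simply be dropped, since \eqref{eq:psi} is rational when all $\alpha_v=-1$. Theorem~\ref{thm:dS} controls the growth of the expansion around de Sitter space, but it does not give the exact rank of the leading term. We have not computed $\td\psi$ in the presence of legless vertices, although Theorem~\ref{thm:indep} turns this into a question about explicit polynomials. Finally, in a fixed number of spatial dimensions the energies of loop graphs and of different channels can obey Gram constraints. It would be interesting to know whether these reduce the system further.

\end{document}
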